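\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Log canonicalizations with prescribed divisors]{Log canonicalizations of arbitrary pairs with prescribed exceptional divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{step}{Step}
\newtheorem{stepb}{Step}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
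\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
Hashizume proved that a normal variety with a boundary divisor has a log canonical birational model which extracts only divisors of discrepancy less than $-1$, even if the log canonical divisor is not $\R$-Cartier. We prove that one can prescribe, in addition, any finite set of exceptional divisors of negative discrepancy. This range is optimal. In particular, every divisor of discrepancy less than $-1$ lies on a log canonicalization, and from a pseudo-lc pair one can extract exactly any finite set of exceptional divisors of negative discrepancy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\C$.

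When we replace a singular pair by a birational model with mild singularities, we may want to control the exceptional divisors in two ways. We may ask that only bad divisors be extracted, or that given divisors be extracted.

The first kind of control is known for arbitrary pairs. Let $\langle X,\Delta\rangle$ consist of a normal variety and an effective $\R$-divisor, where $K_X+\Delta$ need not be $\R$-Cartier. Hashizume \cite{H1} defined a discrepancy $\alpha(\,\cdot\,,X,\Delta)$, closely related to those of \cite{dFH} and \cite{BdFF}. The main theorem of \cite{H1} constructs, when $\Delta$ is a boundary, a \emph{log canonicalization}. This is a projective birational morphism $h\colon W\to X$ which extracts only divisors with $\alpha<-1$, whose reduced exceptional divisor $E$ is $\Q$-Cartier, and for which $(W,h_*^{-1}\Delta+E)$ is lc. When $K_X+\Delta$ is $\R$-Cartier, lc modifications exist by \cite{OX} and \cite{FH}. The recent preprints \cite{O} and \cite{HJL} prove the existence of good minimal models, and applying this to a log resolution gives lc modifications without the $\R$-Cartier assumption. Each of these constructions decides by itself which divisors it extracts.

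The second kind of control is known for klt pairs by \cite[Corollary 1.4.3]{BCHM}, and for lc pairs by Moraga \cite{M}. In this paper we obtain both kinds at once, with no assumption on the singularities. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a normal variety and let $\Delta$ be an effective $\R$-divisor on $X$. Let $\cS$ be a finite set of exceptional prime divisors over $X$ such that $\alpha(P,X,\Delta)<0$ for all $P\in\cS$. Then there is a projective birational morphism $h\colon W\to X$, with $W$ normal, which has the following properties.
\begin{enumerate}
\item Every member of $\cS$ is a divisor on $W$, and every other $h$-exceptional prime divisor $Q$ satisfies $\alpha(Q,X,\Delta)<-1$.
\item Every $h$-exceptional prime divisor is $\Q$-Cartier.
\item Put $\Delta_W=\sum_Q\min\{1,-\alpha(Q,X,\Delta)\}\,Q$, where $Q$ runs over the prime divisors on $W$. Then $K_W+\Delta_W$ is $\R$-Cartier and $(W,\Delta_W)$ is lc.
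\item $h$ is an isomorphism over every open subset on which $(X,\Delta)$ is lc and which misses the centers of the members of $\cS$.
\end{enumerate}
\end{thm}

The case $\cS=\emptyset$ contains \cite[Theorem 1.1]{H1}, which is one of our tools. The hypothesis $\alpha<0$ cannot be weakened to $\alpha\le0$: in every dimension at least two, property (1) alone then fails, even for lc pairs (Example \ref{sharp}).

Two special cases deserve mention. The first is a converse to Hashizume's theorem. To our knowledge it is new even when $K_X+\Delta$ is $\Q$-Cartier.

\begin{cor}
If $\Delta$ is a boundary, then any finitely many prime divisors with $\alpha<-1$ lie on a single log canonicalization of $\langle X,\Delta\rangle$. So a prime divisor over $X$ has $\alpha<-1$ if and only if some log canonicalization extracts it.
\end{cor}

Recall that $\langle X,\Delta\rangle$ is \emph{pseudo-lc} if $\alpha\ge-1$ for all divisors over $X$. For such a pair there may be no boundary at all which makes $X$ lc \cite[Example 4.11]{H1}, so the known extraction theorems do not apply to $X$.

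\begin{cor}
If $\langle X,\Delta\rangle$ is pseudo-lc, then the exceptional prime divisors of the morphism in Theorem \ref{main} are exactly the members of $\cS$.
\end{cor}

In the $\R$-Cartier case we can also prescribe divisors of discrepancy $0$, provided that we allow extra divisors of discrepancy $-1$. We do not know whether the $\R$-Cartier assumption is needed here.

\begin{thm}\label{dlt}
Let $X$ be a normal quasi-projective variety, and let $\Delta\ge0$ be such that $K_X+\Delta$ is $\R$-Cartier. Let $\cS$ be a finite set of exceptional prime divisors with $a(P,X,\Delta)\le0$ for all $P\in\cS$. Then there is a projective birational morphism $W\to X$ such that all members of $\cS$ are divisors on $W$, all other exceptional prime divisors have discrepancy at most $-1$, and $(W,\Delta_W)$ is $\Q$-factorial dlt.
\end{thm}

The existence of good minimal models does not give Theorem \ref{main} directly, and we do not use it. Indeed, the MMP on a log resolution with reduced exceptional boundary contracts every exceptional divisor which is not an lc place of the lc modification, however negative its discrepancy is.

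Our proof has two ingredients. The first is a contraction result (Proposition \ref{contract}). We separate the unwanted divisors from the non-lc locus by a blow-up which creates only non-lc places, and then we contract them. The second is a uniform approximation of valuation ideals (Theorem \ref{approx}). It replaces $\alpha$, which need not be determined on any one model, by the discrepancy of a single ideal without creating new non-lc places. Approximation by multiplier ideals goes back to \cite{ELS}. Theorem \ref{approx} is a local form of the continuity of non-Archimedean envelopes \cite{BJ}, which was recently obtained for normal projective varieties in the preprints \cite{W} and \cite{FHX}. We therefore do not claim its statement as new. We give a direct proof in the lc case, so that our results do not depend on those preprints.

Section \ref{sec2} fixes notation and lists the results we quote. Sections \ref{sec3} and \ref{sec4} establish the two ingredients. Section \ref{sec5} contains the proofs of Theorems \ref{main} and \ref{dlt}, and the example.

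\section{Preliminaries}\label{sec2}

\subsection{Definitions}
We follow \cite{KM}. Varieties need not be quasi-projective. A \emph{model} of a normal variety $X$ is a projective birational morphism $Y\to X$ with $Y$ normal. When we say that $(X,\Delta)$ is lc, it is understood that $\Delta\ge0$ and that $K_X+\Delta$ is $\R$-Cartier. Such a $\Delta$ is a limit of $\Q$-divisors with the same support and the same property. We freely use dlt blow-ups of quasi-projective lc pairs \cite[Theorem 10.4]{F}.

For a prime divisor $Q$ over $X$, we denote its center by $c_X(Q)$ and its valuation by $v_Q$. We apply $v_Q$ to functions, ideals and $\R$-Cartier divisors. The usual discrepancy is $a(Q,X,\Delta)$, and $A(Q,X,\Delta)=a(Q,X,\Delta)+1$. We omit $\Delta$ when it is zero.

\begin{defn}[{\cite[Definition 4.1]{H1}}]\label{defalpha}
For a normal variety $X$ and an $\R$-divisor $\Delta\ge0$, we put
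$$\alpha(Q,X,\Delta)=\sup_{U,B}a(Q,U,\Delta|_U+B).$$
Here $U$ is an affine open subset meeting $c_X(Q)$, and $B\ge0$ is an $\R$-divisor on $U$ such that $K_U+\Delta|_U+B$ is $\R$-Cartier.
\end{defn}

This real number equals $a(Q,X,\Delta)$ if $K_X+\Delta$ is $\R$-Cartier, equals $-{\rm coeff}_Q\Delta$ if $Q\subset X$, and does not decrease when $\Delta$ decreases \cite[Lemma 4.3]{H1}.

\begin{defn}\label{defphi}
Fix a prime divisor $P$ over a normal variety $W$. Its \emph{valuation ideals} are the ideal sheaves $\fq_n=\{g\in\cO_W\mid v_P(g)\ge n\}$ for $n\ge1$. Their zero locus is $c_W(P)$. For a prime divisor $Q$ over $W$ we put
$$\varphi_n(Q)=\tfrac1n v_Q(\fq_n),\qquad \varphi(Q)=\inf_n\varphi_n(Q).$$
\end{defn}

\subsection{Known results}

\begin{thm}[{\cite[Theorem 4.14 and Remark 4.15]{H1}}]\label{hashizume}
Let $\Delta$ be a boundary $\R$-divisor on a normal variety $X$. Then $\langle X,\Delta\rangle$ has a log canonicalization $h\colon W\to X$, with reduced exceptional divisor $E$, such that $K_W+h_*^{-1}\Delta+(1-t)E$ is $h$-ample for some $t>0$.
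\end{thm}

The ampleness shows that $h$ is an isomorphism over any open subset on which $(X,\Delta)$ is lc. If $\Delta\le\Delta'$ for an lc pair $(X,\Delta')$, then $h$ is small and $K_W+h_*^{-1}\Delta$ is $h$-ample.

\begin{lem}\label{qcartier}
Let $(W,\Gamma)$ be lc and let $E_1,\dots,E_r$ be components of $\Gamma$. There is a small model of $W$, isomorphic to $W$ outside $\bigcup E_i$, on which all the $E_i$ are $\Q$-Cartier. The induced pair on it is lc.
\end{lem}

\begin{proof}
Apply Theorem \ref{hashizume} to $\langle W,\Gamma-\epsilon E_1\rangle$ for a small $\epsilon>0$. The model is small, hence crepant for $(W,\Gamma)$, and so $E_1$ is $\Q$-Cartier on it. Repeat with $E_2,\dots,E_r$.
\end{proof}

\begin{lem}[{\cite[Theorem 1]{M}}]\label{moraga}
Let $(W,\Gamma)$ be lc and let $P$ be an exceptional prime divisor with $a(P,W,\Gamma)<0$. There is a model of $W$ whose exceptional locus is $P$ and on which $-P$ is relatively ample.
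\end{lem}

In \cite{M}, $W$ is quasi-projective and $\Gamma$ is a $\Q$-divisor. The general case follows, since we may perturb $\Gamma$, and the local models glue to ${\rm Proj}_W\bigoplus_n\fq_n$.

\begin{thm}[{\cite[Theorem 1.5]{HH}}]\label{hh}
Let $Y\to W$ be a model of a normal affine variety. Let $(Y,\Theta)$ and $(Y,\Theta+D)$ be lc pairs with $\Q$-boundaries, where $D\ge0$ is ample. Then $(Y,\Theta+D)$ has a good minimal model over $W$, and hence a log canonical model over $W$.
\end{thm}

\begin{thm}[{\cite[Theorem 6.3 (i)]{F}}]\label{torsion}
Let $f\colon Y\to W$ be a projective morphism from a smooth variety, and let $B$ be a boundary $\R$-divisor with simple normal crossing (snc) support. Let $L$ be a Cartier divisor such that $L-(K_Y+B)$ is $f$-semi-ample. Then the support of any nonzero local section of $R^qf_*\cO_Y(L)$ contains the image of $Y$ or of a stratum of $\lfloor B\rfloor$.
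\end{thm}

\section{A special kind of contraction}\label{sec3}

In this section we contract exceptional divisors in the presence of a non-lc locus. The first lemma is of the same type as the much more general \cite[Theorem 1.1]{H2}, but our case has a short proof.

For a birational contraction $Z\dashrightarrow Y$ and a $\Q$-divisor $L$ on $Z$, let $L_Y$ be the transform of $L$. We call $Y$ the \emph{ample model} of $L$ if $L_Y$ is ample and $H^0(Z,nL)=H^0(Y,nL_Y)$ for all sufficiently divisible $n$.

\begin{lem}\label{ample}
Let $Z\to W$ be a model of a normal affine variety, and let $(Z,\Gamma)$ be lc. Let $F$, $G$, $H$ be $\Q$-Cartier $\Q$-divisors such that
\begin{itemize}
\item $F$ and $G$ are effective and have disjoint supports, and
\item $H$ and $F+H-(K_Z+\Gamma+G)$ are ample.
\end{itemize}
Then $F+H$ has an ample model $Y$, projective over $W$, and $Z\dashrightarrow Y$ is an open immersion outside $\Supp F$.
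\end{lem}

\begin{proof}
We may assume that $\Gamma$ is a $\Q$-divisor. Put $L_s=F+sH$, and pick a rational $\eta\in(0,1)$ such that $L_\eta-(K_Z+\Gamma+G)$ is ample. Adding a general member of its $\Q$-linear system to $\Gamma$, we get an lc pair $(Z,\Theta)$ with $K_Z+\Theta+G\sim_\Q L_\eta$. Fix an integer $m_0\ge1$ such that $G+(m_0-1)H$ is ample.

Suppose that $L_s$ has an ample model $Y$, where $s\ge1$ is rational. We record three facts.
\begin{enumerate}
\item[(a)] The map $Z\dashrightarrow Y$ is an open immersion outside $\Supp F$, because $|nL_s|$ contains $nF+|nsH|$. As $\Supp G$ is proper over $W$, the map identifies neighborhoods of $\Supp G$ and $\Supp G_Y$. In particular $G_Y$ is $\Q$-Cartier.
\item[(b)] $G_Y+mL_{s,Y}$ is ample for $m\ge m_0$. Indeed, $G_Y+(m-1)L_{s,Y}$ is nef over $W$. This is clear on curves not contained in $\Supp G_Y$, and on the other curves it follows from (a) and the choice of $m_0$.
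\item[(c)] $H^0(Z,nL_{s'})=H^0(Y,nL_{s',Y})$ for rational $s'\le s$ and divisible $n$. Indeed, the product of a section of $nL_{s',Y}$ with any section of the free divisor $n(s-s')H$ is a section of $nL_{s,Y}$, hence of $nL_s$.
\end{enumerate}

Call a rational number $s>1$ \emph{good} if $L_s$ has an ample model $Y$ and $(Y,\Theta_Y)$ is lc. Large $s$ are good, with $Y=Z$. Given a good $s$, put
$$m=\max\Bigl\{m_0,\frac{1-\eta}{s-1}\Bigr\},\qquad s'=\frac{\eta+ms}{m+1}.$$
Then either $s'=1$ or $1<s'\le s-\frac{1-\eta}{m_0+1}$. By (b) there is an ample $D\ge0$ with $D\sim_\Q G_Y+mL_{s,Y}$ and $(Y,\Theta_Y+D)$ lc. We have
$$K_Y+\Theta_Y+D\sim_\Q(m+1)L_{s',Y}.$$
By Theorem \ref{hh} this pair has a log canonical model $(Y',\Theta_{Y'}+D_{Y'})$, and by (c) $Y'$ is the ample model of $L_{s'}$. If $s'=1$, we are done.

Otherwise, Theorem \ref{hashizume} gives a small model $Y''\to Y'$ such that $(Y'',\Theta_{Y''})$ is lc and $K_{Y''}+\Theta_{Y''}$ is ample over $Y'$. Since $G_{Y'}$ is $\Q$-Cartier, $L_{\eta,Y''}$ is ample over $Y'$. So $L_{s'',Y''}$ is ample for rational $s''\in(1,s')$ close to $s'$. By (c) applied to $Y'$, such an $s''$ is good. Each round lowers $s$ by a fixed amount, so we reach $s'=1$ after finitely many rounds.
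\end{proof}

We now allow $F$ and $G$ to meet.

\begin{prop}\label{contract}
Let $f\colon Z\to W$ be a model and let $(Z,\Gamma)$ be lc. Let $F$ and $G$ be effective $\R$-divisors without common components. Suppose that
\begin{itemize}
\item $F$ is $f$-exceptional,
\item every component of $F+G$ is a $\Q$-Cartier component of $\lfloor\Gamma\rfloor$, and
\item $F-G-(K_Z+\Gamma)$ is $f$-nef.
\end{itemize}
Then there is a model $Y\to W$ with the following properties.
\begin{enumerate}
\item A prime divisor on $Z$ is a divisor on $Y$ if and only if it is not a component of $F$.
\item Every prime divisor $Q$ on $Y$ which is exceptional over $Z$ satisfies $A(Q,Z,\Gamma)=0$ and $v_Q(F)<v_Q(G)$.
\item $Y\to W$ is an isomorphism over any open subset over which $f$ is.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H$ be an $f$-ample Cartier divisor. Cover $W$ by finitely many affine open subsets $W_j$, and pick rational functions $\sigma_j$ with $\dv\sigma_j\ge H$ over $W_j$. Fix a rational $s>0$ so small that, over each $W_j$, the divisor $F-s(\dv\sigma_j-H)$ has positive coefficient along every component of $F$.

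Choose effective $\Q$-divisors $F_1\ge F$ and $G_1\le(1-\epsilon)G$, for some $\epsilon>0$, with the same supports as $F$ and $G$. We take them so close to $F$ and $G$ that
$$M=F_1+sH-G_1-(K_Z+\Gamma)$$
is $f$-ample. Pick $r>0$ such that $rF_1$ and $rG_1$ are Cartier. Let $\mu\colon Z'\to Z$ be the normalized blow-up of $\cO_Z(-rF_1)+\cO_Z(-rG_1)$, and write the pullback of this ideal as $\cO_{Z'}(-rN)$. Then $-N$ is $\mu$-ample, and
$$F'=\mu^*F_1-N,\qquad G'=\mu^*G_1-N$$
are effective with disjoint supports.

Let $Q$ be a $\mu$-exceptional prime divisor. Locally on $Z$, the variety $Z'$ is the normalized graph of a rational function $\xi$ with $\dv\xi=r(F_1-G_1)$. So $\mu(Q)$ has codimension two and lies in $\Supp F\cap\Supp G$, and $\xi|_Q$ is transcendental over $\C(\mu(Q))$. In particular $v_Q(F_1)=v_Q(G_1)>0$. Hence $v_Q(F)<v_Q(G)$, and $Q$ is not a component of $F'$.

We check that $A(Q,Z,\Gamma)=0$. Take a dlt blow-up $(Z^d,\Gamma^d)$ near the generic point of $\mu(Q)$. We may assume that $Q$ is exceptional over $Z^d$. Then its center $V$ has codimension two and is generically finite over $\mu(Q)$. So $\xi|_Q$ is transcendental over $\C(V)$, and neither $\xi$ nor $\xi^{-1}$ is regular at the generic point of $V$. Since $\dv\xi$ is supported in $\lfloor\Gamma^d\rfloor$, the center $V$ is a stratum of $\lfloor\Gamma^d\rfloor$. At its generic point, $Z^d$ is smooth, $\Gamma^d=\dv(z_1z_2)$ for regular parameters $z_1,z_2$, and $\xi$ is a unit times $z_1^p/z_2^q$ with $p,q>0$. The transcendence of $\xi|_Q$ now implies that $v_Q$ is monomial in $z_1,z_2$. Thus $A(Q,Z,\Gamma)=0$.

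It follows that $K_{Z'}+\Gamma'=\mu^*(K_Z+\Gamma)$ defines an lc pair. For a small rational $\delta>0$, both $H'=s\mu^*H-\delta N$ and
$$F'+H'-(K_{Z'}+\Gamma'+G')=\mu^*M-\delta N$$
are ample over $W$. By Lemma \ref{ample}, $F'+H'$ has an ample model over each $W_j$. These are the Proj of the section rings, so they glue to a model $Y\to W$. The map $Z'\dashrightarrow Y$ is a birational contraction and an open immersion outside $\Supp F'$. This proves everything except that the components of $F$ are contracted.

Let $n$ be divisible and let $\tau\ne0$ be a section of $n(F'+H')$ over $W_j$. On $Z$ we have $\dv\tau+n(F_1+sH)\ge0$. As $F_1$ is exceptional, $\tau\sigma_j^{ns}$ is regular on $W_j$. Therefore
$$\dv\tau+n(F_1+sH)\ge n\bigl(F_1-s(\dv\sigma_j-H)\bigr).$$
So every component of $F$ over $W_j$ is a fixed component of $|n(F'+H')|$. It cannot be a divisor on the ample model.
\end{proof}

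\section{Approximation of valuation ideals}\label{sec4}

In this section we prove the following theorem, with the notation of Definition \ref{defphi}.

\begin{thm}\label{approx}
Let $(W,\Gamma)$ be lc and let $P$ be an exceptional prime divisor over $W$. For every $\epsilon>0$ there is $n$ such that $\varphi_n(Q)\le(1+\epsilon)\varphi(Q)$ for all prime divisors $Q$ over $W$.
\end{thm}

We use standard facts on asymptotic multiplier ideals; see \cite[Chapters 9 and 11]{L}. For a graded sequence of ideals $\fb_\bullet$, we write $v_Q(\fb_\bullet)=\inf_n v_Q(\fb_n)/n$.

\begin{lem}\label{mult}
Let $T'\to T$ be a projective resolution of an affine variety. There is a nonzero ideal $\fd\subset\cO(T)$, with $\fd\cO_{T'}$ invertible, which has the following property. Let $\fb_\bullet$ be a graded sequence of nonzero ideals of $\cO(T)$, let $t>0$ be rational, and put $\mathcal J=\mathcal J(T',t\cdot\fb_\bullet\cO_{T'})$. Then $\fd\mathcal J=\fj\cO_{T'}$ for an ideal $\fj\subset\fd$, and
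$$t\,v_Q(\fb_\bullet)-A(Q,T')\le v_Q(\mathcal J)\le t\,v_Q(\fb_\bullet)$$
for all prime divisors $Q$ over $T'$.
\end{lem}

\begin{proof}
The first inequality follows from the definition of $\mathcal J$. The second follows from subadditivity, which gives $\fb_{tl}\cO_{T'}\subset\mathcal J^l$ for divisible $l$.

Let $H$ be very ample and put $\mathcal L=\cO_{T'}(K_{T'}+(\dim T+1)H)$. By Nadel vanishing and Castelnuovo--Mumford regularity, $\mathcal L$ and $\mathcal J\otimes\mathcal L$ are globally generated. Since $H^0(T',\mathcal L)$ is a finite $\cO(T)$-module, we can embed $\mathcal L$ in the sheaf of rational functions so that $H^0(T',\mathcal L)\subset\cO(T)$. Put $\fd=H^0(T',\mathcal L)$ and $\fj=H^0(T',\mathcal J\otimes\mathcal L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Replacing $n$ by a multiple does not increase $\varphi_n$, so we may assume that $W={\rm Spec}\,R$. Put $\fc=\fq_1$. Let $\pi_0\colon Z_0\to W$ be a projective resolution on which $P$ is a divisor. Put
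$$\fa_k=\mathcal J(Z_0,k\cdot\fq_\bullet\cO_{Z_0}),\qquad\psi_k(Q)=\tfrac1kv_Q(\fa_k).$$
We have $\fq_k\cO_{Z_0}\subset\fa_k$ and $\fa_{k+l}\subset\fa_k\fa_l$. Hence
\begin{equation}\label{chain}
\psi_k(Q)\le\psi_{kl}(Q)\le\varphi(Q)\le\varphi_{kl}(Q)\le\varphi_k(Q)\le v_Q(\fc).
\end{equation}
Lemma \ref{mult} gives $v_P(\fa_k)\ge k-1$, and ideals $\fj_k\subset\fd\subset R$ with $\fj_k\cO_{Z_0}=\fd\fa_k$.

Call a nonzero ideal $\fe\subset R$ an \emph{error ideal} if for every $\epsilon>0$ there is $k$ such that
$$\varphi_k(Q)-\psi_k(Q)\le\epsilon\,v_Q(\fc\fe)\quad\text{for all }Q.$$
By \eqref{chain}, the same inequality then holds for all multiples of $k$. Since $\fc\fj_k\subset\fq_k$, the ideal $\fd$ is an error ideal. We will enlarge it to $R$, by extending functions from the components of its zero locus.

\begin{step}
We show that it suffices to prove that $R$ is an error ideal.

Let $z\in Z_0$ be a closed point over $x\in V(\fc)$, and pick a closed point $z'\in P$ over $x$. We have ${\rm ord}_{z'}\ge v_P$ on $R$. By Izumi's theorem \cite{R}, any two divisorial valuations centered at $x$ bound each other on $\cO_{W,x}$ up to constant factors. So ${\rm ord}_z(\fq_\bullet)>0$, and Lemma \ref{mult} shows that $z\in V(\fa_k)$ for $k\gg0$. The closed sets $V(\fa_k)$ increase and $\C$ is uncountable, so $V(\fa_k)\supset\pi_0^{-1}V(\fc)$ for some $k$. Then a power of $\fa_k$ lies in $\fc\cO_{Z_0}$. By \eqref{chain} there is a constant $c$ with $v_Q(\fc)\le c\,\varphi(Q)$ for all $Q$. If $R$ is an error ideal, we obtain $\varphi_n\le(1+c\epsilon)\varphi$ for a suitable $n$, as required.
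\end{step}

\begin{step}
We reduce the theorem to a statement on the zero locus of an error ideal.

Let $\fe$ be maximal among error ideals, and suppose that $\fe\ne R$. The ideals $\sqrt{\fe}$ and $(\fe:\fc)$ are error ideals, so both equal $\fe$. Fix an irreducible component $T$ of $V(\fe)$. Then $T\not\subset V(\fc)$. Put $K=\C(T)$.

Let $\pi\colon Z\to W$ be a log resolution of $\Gamma$, $\fc$ and $\fe$ which dominates $Z_0$. Write $\fc\cO_Z=\cO_Z(-C)$ and $\fe\cO_Z=\cO_Z(-E)$. Let $E^h$ be the reduced union of the components of $E$ which dominate $T$. None of them is a component of $C$. Let $\mathcal U$ be the set of valuations given by prime divisors over the components of $E^h$. We evaluate $u\in\mathcal U$ on ideals by restricting them to the relevant component.

\begin{claim}
There is $h\in R$, nonzero on $T$ and vanishing on the components of $E$ outside $E^h$, such that for every $m\ge2$ there is $l$ with
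$$u(\fq_m)\le\tfrac ml\,u(\fa_l)+u(h)\quad\text{for all }u\in\mathcal U.$$
\end{claim}

Assume the claim. Put $\fe'=\fe+(h)$, $\fp=h^l\fa_l^m\cO_Z$ and $\fr=\fq_m^l\cO_Z$. On each reduced component of $E$, the ideal $\fp$ is integral over $\fr$. Integral dependence can be checked modulo minimal primes, so the same holds on the scheme $E$. Thus for some $r\ge1$ we have
$$(\fp+\fr)^r\subset\fr(\fp+\fr)^{r-1}+\fe\cO_Z.$$
If $v_Q(\fe)>r\,v_Q(\fp)$, this inclusion gives $v_Q(\fr)\le v_Q(\fp)$. In that case $v_Q(h)=v_Q(\fe')$, and so
$$\varphi_m(Q)-\psi_l(Q)\le\tfrac1m v_Q(\fe').$$
Otherwise $v_Q(\fe)\le rlm\,v_Q(h\fc)$ by \eqref{chain}, and so $v_Q(\fe)\le rlm\,v_Q(\fc\fe')$. For these $Q$ we use that $\fe$ is an error ideal. Altogether, for a sufficiently divisible $k$ we get $\varphi_k(Q)-\psi_k(Q)\le\frac1mv_Q(\fc\fe')$ for all $Q$. Hence $\fe'$ is an error ideal, which contradicts maximality.

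The remaining steps prove the claim. The functions $h_0,\dots,h_3$ chosen there do not depend on $m$.
\end{step}

\begin{step}
We descend $\fa_l$ from $E^h$ to $T$. More precisely, we find $0\ne h_1\in\cO(T)$ and nonzero ideals $\fg_l\subset\cO(T)$ such that, for all $u\in\mathcal U$ and all $k$,
\begin{equation}\label{descent}
u(\fg_l)\le u(\fa_l)+u(h_1),\qquad\liminf_{l\to\infty}\frac{u(\fg_l)}l\ge\frac{u(\fa_k)}k.
\end{equation}

Let $\mathcal L$ be the restriction of the line bundle $\fd\cO_Z$ to $E^h$. Then $N=H^0(E^h,\mathcal L)$ is a finite torsion-free $\cO(T)$-module. Let $N_l\subset N$ be the image of $\fj_l$. It generates $\fa_l\cdot\mathcal L$. Choose $e_1,\dots,e_\rho\in N$ forming a basis of $N\otimes K$, and $h_1\ne0$ with $h_1N\subset\bigoplus\cO(T)e_i$. Let $\fg_l$ be generated by the coordinates of the elements of $h_1N_l$. Then $h_1\fa_l\cO_{E^h}\subset\fg_l\cO_{E^h}$, which gives the first inequality.

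Fix $u\in\mathcal U$. Let $\Omega$ be a complete algebraically closed real-valued extension of the valued field on which $u$ is defined. The geometric generic fiber $E^h_\Omega$ of $E^h\to T$ is reduced, and it is connected by Zariski's main theorem. By properness, each point $p\in E^h_\Omega(\Omega)$ has a center on $Z$. So it defines orders $p(\fa_l)\in[0,l\,u(\fc)]$. These are locally constant in $p$ for the valuation topology, and superadditive in $l$. Put
$$\gamma(p)=\lim_l\,p(\fa_l)/l=\sup_l\,p(\fa_l)/l.$$

Let $B\subset E^h_\Omega$ be a reduced closed subscheme. Any Zariski dense subset of $B(\Omega)$ contains finitely many points $p_j$ such that evaluation at them is injective on $H^0(B,\mathcal L)$. Every linear form $\chi$ on this space is then a linear combination of these evaluations. Consequently there is a constant $c_\chi$, independent of $l$, such that
\begin{equation}\label{linear}
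u(\chi(\sigma))\ge\min_jp_j(\fa_l)-c_\chi\quad\text{for all }\sigma\in N_l.
\end{equation}

First let $B$ be an irreducible component. For $\beta\in\R$, the set $\{\gamma>\beta\}\subset B(\Omega)$ is open in the valuation topology. If it is nonempty, it is Zariski dense, as one sees on a resolution of $B$. We may then take the $p_j$ in this set. Applying \eqref{linear} to evaluation at any $p\in B(\Omega)$, we get $\gamma(p)\ge\min_j\gamma(p_j)>\beta$. So $\gamma$ is constant on $B(\Omega)$, and by connectedness it is constant on $E^h_\Omega(\Omega)$.

Now let $B=E^h_\Omega$, and let $\chi$ run over the coordinates with respect to the $e_i$. By \eqref{linear}, $\liminf u(\fg_l)/l\ge\gamma$. Since $u$ itself defines a point of $E^h_\Omega(\Omega)$, we have $\gamma\ge u(\fa_k)/k$. This proves \eqref{descent}.
\end{step}

\begin{step}
We make $T$ an lc center and compare log discrepancies.

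Define $\Lambda$ by $K_Z+\Lambda=\pi^*(K_W+\Gamma)+\lambda E$, where $\lambda$ is the largest number for which all components of $E^h$ have coefficient at most one. Since $(W,\Gamma)$ is lc, we have $\lambda\ge0$, and all prime divisors outside $E$ have coefficient at most one. Among the components of $\Lambda$ with coefficient one, let $S_1\ne0$ be the sum of those in $E^h$, and let $S_0$ be the sum of those not contained in $C+E$.

Fix a projective resolution $T'\to T$. For $u\in\mathcal U$, the restriction $u|_K$ is trivial or equals $e\,v_{D}$, where $e>0$ and $D$ is a prime divisor over $T'$. We put $A_{T'}(u)=0$ or $A_{T'}(u)=eA(D,T')$ accordingly. For a component $V$ of $S_1$, put $\Lambda_V=(\Lambda-V)|_V$. We show that there is $0\ne h_2\in\cO(T)$ such that
\begin{equation}\label{disc}
A_{T'}(u)\le A(u,V,\Lambda_V)+u(h_2)
\end{equation}
for all such $V$ and all $u\in\mathcal U$ over $V$.

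The components of $\Lambda_V$ with coefficient greater than one do not dominate $T$. So we may replace $\Lambda_V$ by its reduced support $\Sigma$. Then \eqref{disc} is clear if $u|_K$ is trivial. Pick a nonzero regular form $\omega$ of top degree on $T'$. By generic smoothness of $V$ and of the strata of $\Sigma$ over $T$, there is $h_2\ne0$ with
$$h_2\,\omega_V(\Sigma)\subset\omega\wedge\Omega_V^{\dim V-\dim T}(\log\Sigma).$$
If $u|_K=e\,v_D$, write $\omega=\zeta\omega_0$, where $\omega_0$ has a simple pole along $D$. Then $u(\zeta)\ge A_{T'}(u)$. Logarithmic forms pull back to logarithmic forms along the divisor of $u$. Applying this to a local generator of $\omega_V(\Sigma)$, we get $u(h_2)+A(u,V,\Sigma)\ge u(\zeta)$. This proves \eqref{disc}.
\end{step}

\begin{step}\label{stepext}
We give a criterion for extending a function on $T$ with high vanishing order along $P$.

Fix $\delta>0$ such that $(Z,S_0+\{\Lambda\}+\delta(C+E))$ is lc, and fix a positive integer $b\ge A(P,Z,\Lambda)+1$. Given $m\ge2$, choose $k\ge m$ such that
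\begin{equation}\label{close}
\varphi_k(Q)-\psi_k(Q)\le\frac{\delta}{m^2}\,v_Q(\fc\fe)\quad\text{for all }Q.
\end{equation}
Let $\mu\colon Z'\to Z$ be a log resolution of $\fa_k$, $\fq_k$, $\Lambda$, $C$ and $E$ which is an isomorphism outside $C$. Write
$$K_{Z'}+\Lambda'=\mu^*(K_Z+\Lambda),\quad\fa_k\cO_{Z'}=\cO_{Z'}(-k\Psi),\quad\fq_k\cO_{Z'}=\cO_{Z'}(-k\Phi).$$
Let $S_i'$ be the strict transform of $S_i$, and put
$$L_\Psi=S_0'-\lfloor\Lambda'+m\Psi\rfloor,\qquad L_\Phi=S_0'-\lfloor\Lambda'+(m-1)\Phi\rfloor,\qquad\mathcal K=\mu_*\cO_{Z'}(L_\Phi).$$
We verify three facts.
\begin{enumerate}
\item[(a)] $R^1\mu_*\cO_{Z'}(L_\Psi)=0$.
\item[(b)] $H^1(Z,\mathcal K)$ has no nonzero element supported in $V(\fc\fe)$.
\item[(c)] $\mu_*\cO_{Z'}(L_\Psi)\subset\mathcal K$.
\end{enumerate}
No stratum of $S_0'$ maps into $C+E$, by the snc condition. Moreover,
\begin{align*}
L_\Psi-(K_{Z'}+S_0'+\{\Lambda'+m\Psi\})&\sim_{\R,Z}-m\Psi,\\
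L_\Phi-(K_{Z'}+S_0'+\{\Lambda'+(m-1)\Phi\})&\sim_{\R,W}-\lambda\mu^*E-(m-1)\Phi,
\end{align*}
and these divisors are semi-ample over $Z$ and over $W$ respectively. The sheaf in (a) is supported in $C$, and $H^1(Z,\mathcal K)$ embeds in $H^1(Z',L_\Phi)$. So (a) and (b) follow from Theorem \ref{torsion}.

For (c), let $g\ne0$ be a local section of $\mu_*\cO_{Z'}(L_\Psi)$. We only need to test prime divisors $Q\subset Z'$ over $C$. Put $y=v_Q(g)+A(Q,Z,\Lambda)$. The conditions imposed along $Q$ by $L_\Psi$ and $L_\Phi$ are $y>m\psi_k(Q)$ and $y>(m-1)\varphi_k(Q)$ respectively. On $Z$ we have $\dv g\ge\lfloor\Lambda\rfloor-S_0$, so
$$y\ge A(Q,Z,S_0+\{\Lambda\})\ge\delta\,v_Q(\fc\fe).$$
By \eqref{close}, $(m-1)\varphi_k(Q)<(m-1)(\frac1m+\frac1{m^2})y<y$. This proves (c).

Now let $g\in\cO(T)$, and suppose that its pullback to $S_1'$ is a section of $\cO_{S_1'}(L_\Psi+S_1')$. This makes sense because $L_\Psi+S_1'$ has coefficient zero along $S_1'$. We claim that
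\begin{equation}\label{ext}
\fc^b g\subset\fq_m\cO(T).
\end{equation}
Put $\mathcal N=\cO_Z(S_0+S_1-\lfloor\Lambda\rfloor)$. The positive part of this divisor is $\pi$-exceptional, so $H^0(Z,\mathcal N)\subset R$. By (a), $g$ lifts locally on $Z$ to sections $g_i$ of $\mu_*\cO_{Z'}(L_\Psi+S_1')\subset\mathcal N$. By (c), they define a global section of $\mathcal N/\mathcal K$, which is a sheaf supported in $C+E$. By (b), there is $\tilde g\in H^0(Z,\mathcal N)$ with $\tilde g-g_i\in\mathcal K$ for all $i$. Since $\mathcal K\subset\mathcal N(-S_1)$, we have $\tilde g|_T=g$. Furthermore,
$$v_P(\tilde g)+A(P,Z,\Lambda)>\min\{m\psi_k(P),\,(m-1)\varphi_k(P)\}\ge m-1.$$
So $\fc^b\tilde g\subset\fq_m$, which proves \eqref{ext}.
\end{step}

\begin{step}
We prove the claim, keeping the notation of Step \ref{stepext}.

Choose $h_3\in\fc$ which is nonzero on $T$ and vanishes on the components of $E$ outside $E^h$. Let $\Xi$ be the negative part of $L_\Psi+S_1'$. Each component of $\Xi$ lies over $C$ or over a component of $E$ outside $E^h$, so $h_3$ vanishes on it.

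The scheme $\Xi\cap S_1'$ is a local complete intersection, so it has no embedded points. Each of its generic points lies on exactly one component of $S_1'$, and it defines a valuation $u\in\mathcal U$ over a component $V$ of $S_1$. Let $\mathcal U_0$ be this finite set of valuations. By adjunction, $g\in\cO(T)$ satisfies the hypothesis of \eqref{ext} as soon as
\begin{equation}\label{test}
u(g)+A(u,V,\Lambda_V)>\tfrac mk\,u(\fa_k)\quad\text{for all }u\in\mathcal U_0.
\end{equation}

By \eqref{descent}, there is $l\ge m$ with $\frac mlu(\fg_l)>\frac mku(\fa_k)-1$ for all $u\in\mathcal U_0$. Apply Lemma \ref{mult} to $T'\to T$, the powers of $\fg_l$, and $t=m/l$. We get an ideal $\fj\subset\cO(T)$ with
$$\tfrac ml\,u(\fg_l)-A_{T'}(u)\le u(\fj)\le\tfrac ml\,u(\fg_l)+u(h_0)\quad\text{for all }u\in\mathcal U,$$
where $0\ne h_0\in\cO(T)$ depends only on $T'$. We have $u(h_3)\ge1$ for $u\in\mathcal U_0$. Together with \eqref{disc}, this shows that every $g\in h_2h_3\fj$ satisfies \eqref{test}. By \eqref{ext}, $h_2h_3^{b+1}\fj\subset\fq_m\cO(T)$. Using \eqref{descent} and $m\le l$, we obtain
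$$u(\fq_m)\le\tfrac ml\,u(\fa_l)+u(h_0h_1h_2h_3^{b+1})\quad\text{for all }u\in\mathcal U.$$
Let $h$ be the product of $h_3^{b+1}$ and a lift of $h_0h_1h_2$ to $R$. Then $h$ satisfies the claim.
\end{step}
This completes the proof.
\end{proof}

\section{Log canonicalizations with prescribed divisors}\label{sec5}

We fix a pair $\langle X,\Delta\rangle$ and write $\alpha(Q)=\alpha(Q,X,\Delta)$. Let $Y\to X$ be a model whose exceptional prime divisors all have $\alpha\le0$. Then
$$\Delta_Y=\sum_{Q\subset Y}\min\{1,-\alpha(Q)\}\,Q$$
is a boundary on $Y$. The next lemma connects $\alpha$ with valuation ideals.

\begin{lem}\label{compare}
Let $f\colon Y\to X$ be such a model, and let $P$ and $Q$ be prime divisors over $X$.
\begin{enumerate}
\item We have $\alpha(Q,Y,\Delta_Y)\ge\alpha(Q)$.
\item Suppose that $K_Y+\Delta_Y$ is $\R$-Cartier, and put $d(Q)=a(Q,Y,\Delta_Y)-\alpha(Q)$. Then $d(Q)\ge d(P)\varphi(Q)$, where $\varphi$ is defined by the valuation ideals of $P$ on $Y$.
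\end{enumerate}
\end{lem}

\begin{proof}
Take $U$ and $B$ as in Definition \ref{defalpha} for $Q$. Over $U$, write
$$f^*(K_U+\Delta|_U+B)=K_Y+\Delta_Y+N.$$
The definition of $\alpha$, applied to the prime divisors on $f^{-1}(U)$, gives $N\ge0$. This proves (1).

In (2), $N$ is $\R$-Cartier and $d(Q)=\inf_{U,B}v_Q(N)$. If $c_Y(Q)\not\subset c_Y(P)$, then $\varphi(Q)=0$ and there is nothing to prove. Otherwise $v_P(N)\ge d(P)$. Near the generic point of $c_Y(Q)$, write $N=\sum r_i\dv g_i$ with $r_i>0$ and $g_i$ regular. By the definition of $\varphi$, we have $v_Q(g_i)\ge v_P(g_i)\varphi(Q)$. Summing, we get $v_Q(N)\ge v_P(N)\varphi(Q)\ge d(P)\varphi(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue in three steps.

\begin{stepb}\label{complete}
It suffices to find a model $Y\to X$ with properties (1) and (4).

Indeed, apply Theorem \ref{hashizume} to $\langle Y,\Delta_Y\rangle$. By Lemma \ref{compare} (1), the new exceptional divisors have $\alpha<-1$. So the resulting model $W$ satisfies (1), (3) and (4). All its exceptional prime divisors over $X$ are components of $\Delta_W$, so Lemma \ref{qcartier} gives (2) as well. With $Y=X$, this settles the case $\cS=\emptyset$.
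\end{stepb}

\begin{stepb}
We replace $\alpha$ by the discrepancy of an ideal.

Pick $P\in\cS$. By induction on the size of $\cS$, there is a model $W\to X$ as in the theorem for $\cS\setminus\{P\}$. We may assume that $P$ is exceptional over $W$. By Step \ref{complete}, it suffices to find a model $Y\to W$ which is an isomorphism outside $c_W(P)$, extracts $P$, and otherwise extracts only divisors with $\alpha<-1$. If $a(P,W,\Delta_W)<0$, Lemma \ref{moraga} provides one.

So assume that $a(P,W,\Delta_W)\ge0$. Let $\fq_n$, $\varphi_n$ and $\varphi$ be defined by $P$ on $W$, and let $d$ be as in Lemma \ref{compare} for $W$. Since $\alpha(P)<0$, we can choose $t$ with
$$a(P,W,\Delta_W)<t<d(P).$$
By Theorem \ref{approx}, there are $n$ and $t'<d(P)$ such that $t\varphi_n\le t'\varphi$. Put
$$\ell(Q)=A(Q,W,\Delta_W)-t\varphi_n(Q).$$
As $\varphi_n(P)\ge1$, we have $\ell(P)<1$. If $c_W(Q)\subset c_W(P)$, then $\varphi_n(Q)>0$, and Lemma \ref{compare} (2) gives $t\varphi_n(Q)<d(Q)$. This means that $\ell(Q)>\alpha(Q)+1$. Hence
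\begin{equation}\label{key}
c_W(Q)\subset c_W(P)\ \text{ and }\ \ell(Q)\le0\quad\Longrightarrow\quad\alpha(Q)<-1.
\end{equation}
\end{stepb}

\begin{stepb}
We extract $P$ and contract the unwanted divisors.

Blow up $\fq_n$, then repeatedly blow up the center of $P$ (\cite[Lemma 2.45]{KM}), and normalize. We get a model on which $P$ is a divisor and $\fq_n$ is invertible. Equip it with the sum of the strict transform of $\Delta_W$ and the reduced exceptional divisor, and apply Theorem \ref{hashizume} and Lemma \ref{qcartier}. We obtain a model $f\colon Z\to W$, with exceptional prime divisors $Q_0=P,Q_1,\dots,Q_r$, such that
\begin{itemize}
\item $f$ is an isomorphism outside $c_W(P)$, and $\fq_n\cO_Z$ is invertible, and
\item all the $Q_i$ are $\Q$-Cartier, and $(Z,f_*^{-1}\Delta_W+\sum Q_i)$ is lc.
\end{itemize}
Writing $x^+=\max\{x,0\}$, we put
\begin{gather*}
\Gamma=f_*^{-1}\Delta_W+\sum_{i\ge0}Q_i-\ell(P)^+P,\qquad\Phi=\sum_{i\ge0}\varphi_n(Q_i)Q_i,\\
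F=\sum_{i\ge1}\ell(Q_i)^+Q_i,\qquad G=\sum_{i\ge0}(-\ell(Q_i))^+Q_i.
\end{gather*}
The pair $(Z,\Gamma)$ is lc because $\ell(P)<1$. By the definition of $\ell$,
\begin{equation}\label{crepant}
K_Z+\Gamma-F+G-t\Phi=f^*(K_W+\Delta_W).
\end{equation}
Since $\fq_n\cO_Z=\cO_Z(-n\Phi)$, the divisor $-\Phi$ is $f$-nef. So Proposition \ref{contract} applies. It gives a model $Y\to W$ which is an isomorphism outside $c_W(P)$ and on which $P$ is a divisor.

Let $Q\ne P$ be an exceptional prime divisor of $Y\to W$. If $Q$ is a divisor on $Z$, then it is not a component of $F$, so $\ell(Q)\le0$. Otherwise, \eqref{crepant} and Proposition \ref{contract} (2) give
$$\ell(Q)=A(Q,Z,\Gamma)+v_Q(F)-v_Q(G)<0.$$
In both cases $\alpha(Q)<-1$ by \eqref{key}.
\end{stepb}
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dlt}]
Let $f\colon Z\to X$ be a log resolution on which all members of $\cS$ are divisors. Put
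$$F=\sum A(Q,X,\Delta)^+Q,\qquad G=\sum(-A(Q,X,\Delta))^+Q.$$
The first sum runs over the $f$-exceptional prime divisors not in $\cS$, and the second over all prime divisors on $Z$. Define $\Gamma$ by $K_Z+\Gamma=f^*(K_X+\Delta)+F-G$. By the assumption on $\cS$, it is a boundary with snc support, and $\lfloor\Gamma\rfloor$ contains $\Supp(F+G)$.

Proposition \ref{contract} gives a model $Y\to X$ on which all members of $\cS$ are divisors. As in the last step above, its other exceptional prime divisors have discrepancy at most $-1$. Apply Theorem \ref{hashizume} to $\langle Y,\Delta_Y\rangle$, and then take a dlt blow-up. By Lemma \ref{compare} (1), both operations extract only divisors with $a(\,\cdot\,,X,\Delta)\le-1$.
\end{proof}

Finally, we show that the range of discrepancies in Theorem \ref{main} is optimal. The obstruction is the classical one in Hironaka's example \cite[Example V.5.7.3]{Ha}.

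\begin{exam}\label{sharp}
Let $X$ be an open neighborhood of the origin in the surface
$$x^3+y^3+z^3+x^4+y^4+z^4=0,$$
chosen to be smooth away from the origin. The blow-up $\pi\colon Y\to X$ of the origin is smooth, its exceptional curve $E$ is the Fermat cubic, and $K_Y+E=\pi^*K_X$. So $(X,0)$ is lc. Projection from the origin shows that $Y$ is rational, so ${\rm Pic}(Y)$ is countable.

Let $\sigma\colon Y'\to Y$ be the blow-up of a point $p\in E$, with exceptional curve $P$. Then $a(P,X,0)=0$. Suppose that a model $W\to X$ has property (1) of Theorem \ref{main} for $\cS=\{P\}$. Then $P$ is its only exceptional curve, so $Y'\to W$ is a morphism which contracts the strict transform of $E$. The pullback of a relatively ample Cartier divisor on $W$ has the form $\sigma^*M-eP$ with $e>0$, and it is trivial on that strict transform. Thus $M|_E\sim ep$. Only countably many points $p$ satisfy such a relation, so for very general $p$ there is no such $W$.

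The divisor $P\times\mathbb A^{n-2}$ over $X\times\mathbb A^{n-2}$ gives an example in any dimension $n\ge2$, as one sees by restricting to a general fiber over $\mathbb A^{n-2}$.
\end{exam}

\begin{thebibliography}{BCHM}

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~M\textsuperscript{c}Kernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BdFF]{BdFF} S.~Boucksom, T.~de Fernex, C.~Favre, The volume of an isolated singularity, Duke Math. J. \textbf{161} (2012), 1455--1520.

\bibitem[BJ]{BJ} S.~Boucksom, M.~Jonsson, Global pluripotential theory over a trivially valued field, Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022), 647--836.

\bibitem[dFH]{dFH} T.~de Fernex, C.~D.~Hacon, Singularities on normal varieties, Compos. Math. \textbf{145} (2009), 393--414.

\bibitem[ELS]{ELS} L.~Ein, R.~Lazarsfeld, K.~E.~Smith, Uniform approximation of Abhyankar valuation ideals in smooth function fields, Amer. J. Math. \textbf{125} (2003), 409--440.

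\bibitem[FHX]{FHX} Y.~Fang, J.~Han, M.~Xia, The envelope property for unibranch projective varieties, preprint (2026), arXiv:2611.26301.

\bibitem[F]{F} O.~Fujino, Fundamental theorems for the log minimal model program, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[FH]{FH} O.~Fujino, K.~Hashizume, Existence of log canonical modifications and its applications, Eur. J. Math. \textbf{9} (2023), arXiv:2103.01417.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[H1]{H1} K.~Hashizume, A class of singularity of arbitrary pairs and log canonicalizations, Asian J. Math. \textbf{24} (2020), arXiv:1804.06326. Numbering follows the version of May 20, 2019.

\bibitem[H2]{H2} K.~Hashizume, Minimal model program for normal pairs along log canonical locus, arXiv:2310.13904.

\bibitem[HH]{HH} K.~Hashizume, Z.~Hu, On minimal model theory for log abundant lc pairs, J. Reine Angew. Math. \textbf{767} (2020), 109--159.

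\bibitem[HJL]{HJL} Z.~Hu, Y.~Ji, K.~Liu, Log abundance via pluricanonical nonvanishing, preprint (2026), arXiv:2612.25116.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[L]{L} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[M]{M} J.~Moraga, Extracting non-canonical places, Adv. Math. \textbf{375} (2020), arXiv:1911.00991.

\bibitem[OX]{OX} Y.~Odaka, C.~Xu, Log-canonical models of singular pairs and its applications, Math. Res. Lett. \textbf{19} (2012), 325--334.

\bibitem[O]{O} OpenAI, Log abundance in characteristic zero, preprint (2026), github.com/openai/math.

\bibitem[R]{R} D.~Rees, Izumi's theorem, in \emph{Commutative algebra (Berkeley, 1987)}, Springer, 1989, 407--416.

\bibitem[W]{W} L.~Wu, On the local theory of non-archimedean psh functions, preprint (2026), arXiv:2609.27610.

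\end{thebibliography}
\end{document}
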